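\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{Prime powers dividing the number of Latin rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the exponent of a prime $p$ in the number $L_{k,n}$ of
$k\times n$ Latin rectangles is at least
$\lceil k/p\rceil\, n/(p-1)-O_k(\log n)$, for every $k$ and $p$.
We show that this rate is exact when $k\le 2p-O(\sqrt{p\log p})$,
which covers every prime slightly larger than $k/2$ or beyond.
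For odd $p<k$ the quotient $L_{k,n}/n!^2$ is shown to agree with a
$p$-adically continuous function up to an error tending to zero.
\end{abstract}

\maketitle

\section{Introduction}

Our first aim is to bound from below the power of a prime that divides
the number of Latin rectangles with a fixed number of rows.
A \emph{$k\times n$ Latin rectangle} is an array whose $k$ rows are
permutations of $\{1,\dots,n\}$ and whose columns have no repeated entry.
It is \emph{reduced} if its first row is $1,\dots,n$ and its first column
is $1,\dots,k$. The number $L_{k,n}$ of Latin rectangles and the number
$R_{k,n}$ of reduced ones are related, for $n\ge k$, by
\begin{equation}\label{eq:LR}
  L_{k,n}=n!\,(n-1)(n-2)\cdots(n-k+1)\,R_{k,n}.
\end{equation}
Thus $L_{2,n}/n!$ counts derangements. For $k\ge3$ the numbers $R_{k,n}$
contain unexpectedly large powers of the primes $p<k$. Stones and Wanless
\cite{SW} proved that $v_p(R_{k,n})$ then grows at least linearly in $n$,
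and the problem is to find the true rate. To our knowledge the best rate
on record is $1/p$, whatever the value of $k$.

\begin{theorem}\label{thm:lower}
Let $p$ be a prime. Put $\ell=p$ if $p$ is odd and $\ell=4$ if $p=2$.
For all positive integers $k$ and $n$,
\[
  v_p(L_{k,n})\ \ge\ \Big\lceil\frac kp\Big\rceil\frac{n}{p-1}
  -\log_p(n+1)\sum_{i=1}^{\ell}\binom ki .
\]
In particular,
\begin{equation}\label{eq:reduced}
  v_p(R_{k,n})\ \ge\ \Big\lfloor\frac{k-1}p\Big\rfloor\frac{n}{p-1}
  -O_k(\log n).
\end{equation}
\end{theorem}

In other words, as far as the prime $p$ can tell, each further group of
$p$ rows contributes another factor of $n!$.

\subsection{The exact rate}

Our second aim is to show that the rate in Theorem~\ref{thm:lower} is
attained when $p$ is not too small compared with $k$.

\begin{theorem}\label{thm:exact}
Let $p$ be a prime and $k$ a positive integer. Suppose that
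\begin{equation}\label{eq:range}
  k\le p+2,\quad\text{or}\quad
  k\le 2p+2-2\sqrt{p\log(p+1)},\quad\text{or}\quad (k,p)=(6,3).
\end{equation}
Then $v_p(L_{k,n})=\lceil k/p\rceil\,v_p(n!)$ for every $n$ in an infinite
arithmetic progression. Consequently
\[
  \liminf_{n\to\infty}\frac{v_p(R_{k,n})}{n}
  =\frac{1}{p-1}\Big\lfloor\frac{k-1}p\Big\rfloor .
\]
\end{theorem}

For instance, $v_2(L_{3,n})=2v_2(n!)$ precisely when
$n\equiv0,3,4,5\pmod 8$; see Example~\ref{ex:three}.

This falls short of determining the rate for all $k$ and $p$. Outside
\eqref{eq:range}, and in particular for $k>2p$, we prove only the lower
bound. For $k\le 6$ the pairs left open are $(k,p)=(5,2)$ and $(6,2)$.

\subsection{$p$-adic interpolation}

Our third aim is to describe what remains of $L_{k,n}$ after two
factorials are removed. We regard $\NN$ as a dense subset of
$\mathbb X_p=\ZZ/(p-1)\ZZ\times\ZZ_p$, embedded diagonally.

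\begin{theorem}\label{thm:interpolation}
Let $p<k$ be a prime.
\begin{enumerate}
\item[(a)] $L_{k,n}/n!^2$ is a $p$-adic integer for every $n$.
\item[(b)] If $p$ is odd, there is a unique continuous function
$\lambda_{k,p}\colon\mathbb X_p\to\ZZ_p$ such that
\[
  \frac{L_{k,n}}{n!^2}-\lambda_{k,p}(n)\longrightarrow0
  \quad\text{in $\ZZ_p$ as $n\to\infty$.}
\]
It is identically zero if $k>2p$, and it is not identically zero if
\eqref{eq:range} holds.
\end{enumerate}
\end{theorem}

Part (a) places no restriction on the size of $k$ relative to $n$.
Neither does the following bound, which is quadratic in $n$ when $k/n$
stays away from $0$ and $1$.

\begin{theorem}\label{thm:uniform}
For $1\le k\le n$ we have $v_2(L_{k,n})\ge k(n-k)/4$.
\end{theorem}

Here is some related work. Questions about the prime powers dividing the
number of Latin squares go back to Alter \cite{Alter}. McKay and Wanless
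\cite{MW} answered some of them by finding a large factorial divisor of
$R_{n,n}$; see also \cite{BSW}. The closest earlier paper on rectangles is
\cite{SW}, and \cite{Stones} is a survey. Stones, Lin, Liu and Wang
\cite{SLLW} computed many values of $L_{k,n}$ with $k\le6$, and were led
to problems and conjectures about their divisors. We have not been able to
consult the wording of those conjectures, so the problem above is stated in
our own terms.

Our proofs start from a formula of Gessel \cite{Gessel}. We estimate its
exponential factors one at a time by Legendre's formula, a technique used
for series in one variable by O'Desky and Richman \cite[\S3]{OR}.
Theorems~\ref{thm:lower} and~\ref{thm:uniform} follow quickly in this way.
For the other two theorems we sum the dominant part of Gessel's formula in
closed form, and study the resulting rational functions at infinity.

\subsection*{Notation}

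We write $\NN=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. The $p$-adic
valuation is $v_p$, or simply $v$, with $v(0)=\infty$. The symbol $\log_p$
denotes the real logarithm to base $p$. We put $L_{k,0}=1$, and note that
$L_{k,n}=0$ for $0<n<k$. The falling factorial is
$(x)_r=x(x-1)\cdots(x-r+1)$. For a finite family $m=(m_i)$ in $\NN$ we put
$|m|=\sum m_i$ and $m!=\prod m_i!$. The \emph{degree} of a rational
function is the degree of its numerator minus that of its denominator.

\section{Preliminaries}

This section collects facts about factorials and rational power series,
and then recalls Gessel's formula.

\begin{lemma}\label{lem:legendre}
For $e\in\NN$ we have $v(e!)\ge e/(p-1)-\log_p(e+1)$. If $e\ge1$, then
$v(e!)\le(e-1)/(p-1)$.
\end{lemma}

\begin{proof}
Legendre's formula states that
$v(e!)=\sum_{i\ge1}\lfloor e/p^i\rfloor=(e-s)/(p-1)$, where $s$ is the sum
of the base-$p$ digits of $e$. This gives the upper bound. Write
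$s=(p-1)a+r$ with $0\le r<p-1$. The least integer with digit sum $s$ is
$(r+1)p^a-1$, and $r/(p-1)\le\log_p(r+1)$ by concavity. Hence
$s/(p-1)\le\log_p(e+1)$.
\end{proof}

\begin{definition}
Let $\cR\subset\ZZ_p[[t]]$ be the ring of series $h/D$, where
$h\in\ZZ_p[t]$ and $D$ is a finite product of factors $1-\alpha t$ with
$\alpha\in\ZZ_p^\times$.
\end{definition}

\begin{lemma}\label{lem:periodic}
Let $F=\sum c_nt^n\in\cR$ have degree at most $\delta$, and let $j\ge1$.
There is an integer $T=(p-1)p^i$ such that
$c_{n+T}\equiv c_n\pmod{p^j}$ for all $n\in\NN$ with $n>\delta$.
\end{lemma}

\begin{proof}
Write $F=h/D$. The leading coefficient of $D$ is a unit, so the ring
$\ZZ_p[t]/(p^j,D)$ is finite of $p$-power order. Modulo $p$ the roots of
$D$ lie in $\mathbb F_p^\times$. Hence $t^{p-1}-1$ is nilpotent in this
ring, and $t^{p-1}$ has $p$-power order. So for a suitable $T=(p-1)p^i$ we
have $1-t^T\equiv DE\pmod{p^j}$, where $E\in\ZZ_p[t]$ has degree
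$T-\deg D$. Then $(1-t^T)F$ is congruent to $hE$, a polynomial of degree at
most $T+\delta$. Now take the coefficient of $t^{n+T}$.
\end{proof}

From now on $S$ denotes a nonempty subset of $[k]$, and $\Pi$ is the set of
set partitions of $[k]$. Take one variable $z_S$ for each $S$, and put
\[
  \mu_S=(-1)^{|S|-1}(|S|-1)!,\qquad
  B=\sum_{\pi\in\Pi}\ \prod_{S\in\pi}z_S .
\]

\begin{proposition}[Gessel \cite{Gessel}]\label{prop:gessel}
Write $B^n=\sum_e c_n(e)z^e$, where $e=(e_S)$ runs over exponent vectors.
Then
\begin{equation}\label{eq:gessel}
  L_{k,n}=\sum_e c_n(e)^2\prod_S\mu_S^{e_S}\,e_S! .
\end{equation}
\end{proposition}

\begin{proof}
We give a proof in our notation. Work in the commutative $\QQ$-algebra
generated by $x_{c,i}$ and $y_{s,i}$, for $c,s\in[n]$ and $i\in[k]$, where
every generator has square zero. Put $u_{cs}=\sum_ix_{c,i}y_{s,i}$. Then
$L_{k,n}$ is the coefficient of the product of all the generators in
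$\prod_{c,s}(1+u_{cs})$. Indeed, choosing $x_{c,i}y_{s,i}$ from a factor
corresponds to placing the symbol $s$ in row $i$ of column $c$.

Write $x_c^S=\prod_{i\in S}x_{c,i}$ and $X_S=\sum_cx_c^S$, and define
$y_s^S$ and $Y_S$ in the same way. Since
$u_{cs}^r=r!\sum_{|S|=r}x_c^Sy_s^S$, we have
$\log(1+u_{cs})=\sum_S\mu_Sx_c^Sy_s^S$. Therefore
\begin{equation}\label{eq:exp}
  \prod_{c,s}(1+u_{cs})=\prod_S\exp(\mu_SX_SY_S).
\end{equation}
The coefficient of $\prod_{c,i}x_{c,i}$ in
$\exp(\sum_Sz_SX_S)=\prod_c\prod_S(1+z_Sx_c^S)$ is $B^n$. So its
coefficient in $X^e$ is $e!\,c_n(e)$, and likewise for $Y^e$. Expanding
\eqref{eq:exp} gives \eqref{eq:gessel}.
\end{proof}

\section{Lower bounds via Legendre's formula}

In this section we prove Theorems~\ref{thm:lower} and~\ref{thm:uniform}.
The $c_n(e)$ are integers, so by \eqref{eq:gessel} it is enough to bound
\begin{equation}\label{eq:V}
  V(e)=\sum_S\big(v(e_S!)+e_S\,v(\mu_S)\big)
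\end{equation}
from below when $c_n(e)\neq0$. Such a vector $e$ records how often each set
occurs as a block in a list of $n$ partitions of $[k]$. Hence
\begin{equation}\label{eq:support}
  e_S\le n,\qquad \sum_S|S|\,e_S=kn,\qquad
  \sum_S\Big\lceil\frac{|S|}p\Big\rceil e_S\ge\Big\lceil\frac kp\Big\rceil n .
\end{equation}

\begin{lemma}\label{lem:mu}
Let $c=\lceil|S|/p\rceil$. Then $v(\mu_S)\ge(c-1)/(p-1)$. If $|S|>\ell$,
then $v(\mu_S)\ge c/(p-1)$.
\end{lemma}

\begin{proof}
We have $v(\mu_S)\ge\lfloor(|S|-1)/p\rfloor=c-1$, which gives the first
claim. If $p$ is odd and $|S|>p$, then $c\ge2$, so
$c-1\ge c/2\ge c/(p-1)$. If $p=2$ and $|S|\ge5$, then
$v(\mu_S)\ge c-1+\lfloor(|S|-1)/4\rfloor\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $|S|>\ell$, the term of \eqref{eq:V} indexed by $S$ is at least
$\lceil|S|/p\rceil e_S/(p-1)$ by Lemma~\ref{lem:mu}. If $|S|\le\ell$, then
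Lemmas~\ref{lem:legendre} and~\ref{lem:mu} show that it is at least
\[
  \Big\lceil\frac{|S|}p\Big\rceil\frac{e_S}{p-1}-\log_p(n+1).
\]
Summing over $S$ and using \eqref{eq:support} proves the first inequality.
Then \eqref{eq:reduced} follows from \eqref{eq:LR}, because
$v(n!)\le n/(p-1)$, each of $n-1,\dots,n-k+1$ has valuation at most
$\log_pn$, and $\lceil k/p\rceil-1=\lfloor(k-1)/p\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $p=2$. If $|S|\ge3$, then $v(\mu_S)\ge\lfloor(|S|-1)/2\rfloor\ge|S|/4$.
If $|S|\le2$, then $v(e_S!)\ge\lfloor e_S/2\rfloor\ge|S|(e_S-1)/4$. By
\eqref{eq:support},
\[
  4V(e)\ge kn-\sum_{|S|\le2}|S|=kn-k^2. \qedhere
\]
\end{proof}

\section{The normalized generating function}\label{sec:gf}

Throughout this section $p<k$. We expand the series
\[
  A(t)=\sum_{n\ge0}a_nt^n,\qquad a_n=\frac{L_{k,n}}{n!^2},
\]
as a sum of elements of $\cR$, with control over their valuations and their
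degrees (Proposition~\ref{prop:expansion}).

\subsection{Partitions into two blocks}

\begin{definition}
A set $S$ is \emph{large} if $|S|>p$, \emph{middle} if $k-p\le|S|\le p$,
and \emph{small} otherwise.
\end{definition}

Thus $p\mid\mu_S$ exactly when $S$ is large. The middle sets fall into
complementary pairs $\{S,S^c\}$, which we call \emph{middle pairs}. Let $U$
be their number; it is zero if $k>2p$. Let $\Pi'$ be the set of partitions
of $[k]$ that are not middle pairs. Since $k>p$,
\begin{equation}\label{eq:dichotomy}
  \text{every $\pi\in\Pi'$ has a large block or has at least three blocks.}
\end{equation}
The next lemma will let us sum over the middle pairs exactly.

\begin{lemma}\label{lem:pair}
Let $a,b,a',b'\in\NN$ satisfy $a-b=a'-b'$. For $j\in\NN$ put $j'=j+a-a'$ and
\[
  g(j)=\frac{(a+j)!\,(b+j)!}{j!\,j'!}\ \text{ if $j'\ge0$},\qquad
  g(j)=0\ \text{ if $j'<0$}.
\]
Then $2v(g(j))\ge v(a!\,b!\,a'!\,b'!)$ for all $j$. Moreover
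$G(x)=\sum_{j\ge0}g(j)x^j$ is a rational function of degree at most
$-1-\max(a,b)$, whose denominator is a power of $1-x$.
\end{lemma}

\begin{proof}
Since $j'=a+j-a'=b+j-b'$, we have
\begin{equation}\label{eq:g}
  g(j)=(a+j)_a\,(b+j)_{b'}=(b+j)_b\,(a+j)_{a'}\qquad(j\in\NN).
\end{equation}
This includes the case $j'<0$, in which $(b+j)_{b'}=(a+j)_{a'}=0$. So $g(j)$
is divisible by both $a!\,b'!$ and $b!\,a'!$, which proves the first claim.

By \eqref{eq:g}, $g$ is a polynomial that vanishes at
$-1,-2,\dots,-\max(a,b)$. For any polynomial $g$, the series $G$ is rational
with denominator a power of $1-x$, and its expansion at infinity is
$-\sum_{j\ge1}g(-j)x^{-j}$ \cite[\S\S4.2--4.3]{Stanley}. This gives the
bound on the degree.
\end{proof}

For $m=(m_\pi)\in\NN^{\Pi'}$ define $e(m)$ by $e(m)_S=\sum_{\pi\ni S}m_\pi$,
and put
\[
  W(m)=V(e(m))-2v(m!).
\]

\begin{lemma}\label{lem:W}
We have $W(m)\ge0$. If $W(m)=0$, then $e(m)_S=0$ for all large $S$ and
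$e(m)_S\le p-1$ for all $S$. If $p$ is odd, then $W(m)\to\infty$ as
$|m|\to\infty$.
\end{lemma}

\begin{proof}
Write $e=e(m)$, and let $|\pi|$ be the number of blocks of $\pi$. Then
\[
  W(m)=\sum_S\Big(v(e_S!)-\sum_{\pi\ni S}v(m_\pi!)\Big)
       +\sum_{\pi\in\Pi'}W_\pi,
\]
where
\[
  W_\pi=(|\pi|-2)\,v(m_\pi!)+m_\pi\sum_{S\in\pi}v(\mu_S).
\]
Each term of the sum over $S$ is the valuation of a multinomial coefficient,
so it is nonnegative. If $\pi$ has a large block, then
$W_\pi\ge m_\pi-v(m_\pi!)$. By Lemma~\ref{lem:legendre} this is positive
when $m_\pi>0$, and it is at least $m_\pi/2$ when $p$ is odd. If $\pi$ has no
large block, then $W_\pi\ge v(m_\pi!)$ by \eqref{eq:dichotomy}. This proves
the first and last claims.

If $W(m)=0$, all of these terms vanish. Then $m_\pi=0$ whenever $\pi$ has a
large block, and $v(m_\pi!)=0$ for every $\pi$. It follows that $v(e_S!)=0$
for every $S$.
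\end{proof}

\subsection{An expansion in rational functions}

Let $m,m'\in\NN^{\Pi'}$, and write $e=e(m)$ and $e'=e(m')$. We call the pair
$(m,m')$ \emph{compatible} if $e_S=e'_S$ for every $S$ that is not middle,
and $e_S-e_{S^c}=e'_S-e'_{S^c}$ for every middle $S$. In that case let $G_S$
be the series of Lemma~\ref{lem:pair} with
$(a,b,a',b')=(e_S,e_{S^c},e'_S,e'_{S^c})$, so that $G_S=G_{S^c}$. Define
\begin{equation}\label{eq:F}
  F_{m,m'}(t)=\frac{t^{|m|}}{m!\,m'!}\,
  \prod_S\mu_S^{e_S}\prod_{S\text{ not middle}}e_S!
  \prod_{\{S,S^c\}\text{ middle}}G_S(\mu_S\mu_{S^c}t).
\end{equation}

\begin{proposition}\label{prop:expansion}
We have $A=\sum F_{m,m'}$, summed over the compatible pairs, and only
finitely many pairs contribute to each coefficient. Every $F_{m,m'}$ lies in
$\cR$, its coefficients have valuation at least $\frac12(W(m)+W(m'))$, and
\begin{equation}\label{eq:degree}
  \deg F_{m,m'}\le\frac1k\sum_{S\text{ not middle}}|S|\,e(m)_S\;-\;U .
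\end{equation}
\end{proposition}

\begin{proof}
By the multinomial theorem,
\[
  \frac{B^n}{n!}=\sum_{|m|+|j|=n}\frac{z^{e(m)}}{m!\,j!}
  \prod_{\{S,S^c\}\text{ middle}}(z_Sz_{S^c})^{j_S},
\]
where $j$ has one entry $j_S=j_{S^c}$ for each middle pair. By
\eqref{eq:gessel}, $a_n$ is a sum over the pairs of terms $(m,j)$ and
$(m',j')$ of this expansion that have the same monomial. If that monomial
is $z^f$, the pair contributes
\[
  \frac{1}{m!\,j!\,m'!\,j'!}\prod_S\mu_S^{f_S}f_S! .
\]
The two monomials agree exactly when $(m,m')$ is compatible and
$j'_S=j_S+e_S-e'_S$ for every middle $S$. Their equality also forces
$|m|+|j|=|m'|+|j'|$, since both sides equal $\frac1k\sum|S|f_S$. Multiply
by $t^{|m|+|j|}$ and sum over $j$, keeping $(m,m')$ fixed. The result is
\eqref{eq:F}. Only pairs with $|m|,|m'|\le n$ contribute to the coefficient
of $t^n$.

For middle $S$ the number $\mu_S$ is a unit, and for the other sets
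$e_S=e'_S$. So by Lemma~\ref{lem:pair} the coefficients of $F_{m,m'}$ have
valuation at least
\[
  \tfrac12\big(V(e)+V(e')\big)-v(m!)-v(m'!)=\tfrac12\big(W(m)+W(m')\big).
\]
By Lemma~\ref{lem:W} they lie in $\ZZ_p$. Multiplying $F_{m,m'}$ by a
suitable product of factors $1-\mu_S\mu_{S^c}t$ gives a polynomial, which
therefore lies in $\ZZ_p[t]$. Hence $F_{m,m'}\in\cR$.

Finally, since $|S|+|S^c|=k$, Lemma~\ref{lem:pair} gives
\[
  \deg G_S\le-1-\max(e_S,e_{S^c})\le-1-\frac{|S|e_S+|S^c|e_{S^c}}{k}.
\]
Adding these bounds to $|m|=\frac1k\sum_S|S|e_S$ gives \eqref{eq:degree}.
\end{proof}

\section{The exact rate and $p$-adic interpolation}

We now deduce Theorems~\ref{thm:exact} and~\ref{thm:interpolation}. The
point is that a rational function of negative degree has \emph{purely}
periodic coefficients modulo $p$, so the value $a_0=1$ must recur.

\subsection{Periodicity modulo $p$}

For $p<k\le2p$ put
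\[
  \beta=\frac{p-1}{k}\sum_{S\text{ small}}|S| .
\]

\begin{proposition}\label{prop:modp}
Let $p<k\le2p$. There is an integer $T=(p-1)p^i$ such that
$a_{n+T}\equiv a_n\pmod p$ for all $n\in\NN$ with $n>\beta-U$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:expansion} and Lemma~\ref{lem:W}, the series
$F_{m,m'}$ vanishes modulo $p$ unless $W(m)=W(m')=0$. In that case $e(m)$
and $e(m')$ vanish on the large sets and have all entries at most $p-1$.
There are finitely many such pairs, and each has
$\deg F_{m,m'}\le\beta-U$ by \eqref{eq:degree}. So $A$ is congruent modulo
$p$ to an element of $\cR$ of degree at most $\beta-U$, and
Lemma~\ref{lem:periodic} applies.
\end{proof}

\begin{example}\label{ex:three}
Let $k=3$ and $p=2$. There are three middle pairs, and each has
$\mu_S\mu_{S^c}=-1$. We have $W(m)=0$ only when $m=0$, or when $m$ consists
of one copy of the partition into singletons. These two vectors are not
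compatible with each other. Hence
\[
  A(t)\equiv\frac1{(1+t)^3}+\frac t{(1+t)^6}
  \equiv\frac{1+t^3+t^4+t^5}{1-t^8}\pmod2 .
\]
This agrees with the values $a_3=1/3$, $a_4=1$, $a_5=23/5$ and $a_6=266/9$.
\end{example}

\begin{lemma}\label{lem:count}
Let $k>p$. If $k\le p+2$ or $k\le2p+2-2\sqrt{p\log(p+1)}$, then $k\le2p$ and
$\beta<U$.
\end{lemma}

\begin{proof}
Either hypothesis gives $k\le2p$. Let $\sigma$ be the number of subsets of
$[k]$ with fewer than $k-p$ elements, including the empty set. There are
$\sigma$ large sets, so $U=2^{k-1}-\sigma$.

If $k=p+1$, then $\beta=0<U$. If $k=p+2$, then $\beta=p-1$ and
$U=2^{p+1}-p-3$, so $\beta<U$ because $2^p>p+1$.

Now assume the second hypothesis. Hoeffding's inequality \cite{Hoeffding}
states that $\sum_{i\le k/2-x}\binom ki\le2^ke^{-2x^2/k}$ for $x\ge0$.
Taking $x=(2p+2-k)/2$ gives
\[
  \sigma\le2^k\exp\Big(-\frac{(2p+2-k)^2}{4p}\Big)\le\frac{2^k}{p+1}.
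\]
Hence $U\ge(p-1)\sigma/2$. On the other hand, there are $\sigma-1$ small
sets and each has fewer than $k/2$ elements. So $\beta<(p-1)\sigma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
First let $k\le p$. Stones and Wanless \cite{SW} proved that
\[
  R_{k,n}\equiv\big((-1)^{k-1}(k-1)!\big)^{n-1}\pmod n\qquad(1\le k\le n).
\]
So if $n$ is a positive multiple of $p$, then $R_{k,n}$ is prime to $p$. The
same is true of $n-1,\dots,n-k+1$, and \eqref{eq:LR} gives
$v(L_{k,n})=v(n!)$.

Next let $k>p$, so that $\lceil k/p\rceil=2$. Under either of the first two
conditions in \eqref{eq:range} we have $\beta<U$, by Lemma~\ref{lem:count}.
Proposition~\ref{prop:modp} then applies to every $n\in\NN$. Hence
$a_n\equiv a_0=1\pmod p$ for all multiples $n$ of $T$.

For $(k,p)=(6,3)$ we have $\beta=12$ and $U=10$, so $a_n$ is periodic modulo
$3$ for $n\ge3$. There are $812851200$ Latin squares of order $6$ (see
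\cite{MW}). Thus $a_6=1568$, which is prime to $3$, and $a_{6+iT}$ is a
$3$-adic unit for every $i\in\NN$.

In each case we have found the required progression. Along it,
\eqref{eq:LR} gives $v(R_{k,n})\le\lfloor(k-1)/p\rfloor\,n/(p-1)$. Together
with \eqref{eq:reduced}, this determines the lower limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:interpolation}}

Part (a) is contained in Proposition~\ref{prop:expansion}.

Let $p$ be odd and $j\ge1$. By Lemma~\ref{lem:W} and
Proposition~\ref{prop:expansion}, all but finitely many $F_{m,m'}$ vanish
modulo $p^j$. So $A$ is congruent modulo $p^j$ to an element of $\cR$. By
Lemma~\ref{lem:periodic}, $a_n$ is eventually periodic modulo $p^j$, with a
period of the form $(p-1)p^i$. Hence there is a locally constant function
$\lambda_j\colon\mathbb X_p\to\ZZ/p^j\ZZ$ with $\lambda_j(n)\equiv a_n$ for
all large $n$.

The integers exceeding any given bound are dense in $\mathbb X_p$. Therefore
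$\lambda_j$ is unique, and $\lambda_{j+1}$ reduces to $\lambda_j$. The limit
of the $\lambda_j$ is a continuous function $\lambda_{k,p}$ with
$a_n-\lambda_{k,p}(n)\to0$. The same density shows that it is the only one.

If $k>2p$, then $a_n\to0$ by Theorem~\ref{thm:lower}, so $\lambda_{k,p}=0$.
If \eqref{eq:range} holds, then $a_n$ is a unit infinitely often by
Theorem~\ref{thm:exact}, so $\lambda_{k,p}\ne0$. \qed

\subsection{Some questions}

Is the rate in Theorem~\ref{thm:lower} exact for all $k$ and $p$? When
$p<k\le2p$, Proposition~\ref{prop:modp} shows that it would be enough to find
one $n>\beta-U$ for which $a_n$ is a unit. When $k>2p$, the dominant part of
$B$ has degree at least three, and we know no substitute for
Lemma~\ref{lem:pair}.

Can the lower limit in Theorem~\ref{thm:exact} be replaced by a limit? For
odd $p<k$ this appears to require a bound on how closely positive integers
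can approach the zeros of $\lambda_{k,p}$.

\begin{thebibliography}{10}

\bibitem{Alter}
R.~Alter, \emph{How many Latin squares are there?},
Amer. Math. Monthly \textbf{82} (1975), 632--634.

\bibitem{BSW}
J.~Browning, D.~S. Stones and I.~M. Wanless,
\emph{Bounds on the number of autotopisms and subsquares of a Latin square},
Combinatorica \textbf{33} (2013), 11--22.

\bibitem{Gessel}
I.~M. Gessel, \emph{Counting Latin rectangles},
Bull. Amer. Math. Soc. \textbf{16} (1987), 79--82.

\bibitem{Hoeffding}
W.~Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{MW}
B.~D. McKay and I.~M. Wanless, \emph{On the number of Latin squares},
Ann. Comb. \textbf{9} (2005), 335--344.

\bibitem{OR}
A.~O'Desky and D.~H. Richman,
\emph{Derangements and the $p$-adic incomplete gamma function},
arXiv:2012.04615.

\bibitem{Stanley}
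R.~P. Stanley, \emph{Enumerative Combinatorics, Volume 1}, 2nd ed.,
Cambridge University Press, 2012.

\bibitem{Stones}
D.~S. Stones, \emph{The many formulae for the number of Latin rectangles},
Electron. J. Combin. \textbf{17} (2010), \#A1.

\bibitem{SW}
D.~S. Stones and I.~M. Wanless,
\emph{Divisors of the number of Latin rectangles},
J. Combin. Theory Ser. A \textbf{117} (2010), 204--215.

\bibitem{SLLW}
R.~J. Stones, S.~Lin, X.~Liu and G.~Wang,
\emph{On computing the number of Latin rectangles},
Graphs Combin. \textbf{32} (2016), 1187--1202.

\end{thebibliography}

\end{document}
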